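\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\defeq}{\mathrel{\mathop:}=}

\begin{document}

\title[Optimal regularity for a degenerate obstacle problem]{A short proof of optimal regularity in the obstacle problem for degenerate fully nonlinear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Obstacle problem, degenerate elliptic equations, doubling of variables.}

\subjclass[2020]{35R35, 35J70, 35B65}

\begin{abstract}
Da Silva and Vivas proved that viscosity solutions of
\[
\min\left\{f-|Du|^\gamma F(D^2u),\,u-\phi\right\}=0\quad\textrm{ in }\Omega,
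\]
with $\gamma\geq0$, $f$ bounded, $\phi\in C^{1,\beta}$ and $F$ convex and uniformly elliptic, are $C^{1,\alpha}$ at free boundary points, where $\alpha=\min\{\beta,\frac1{1+\gamma}\}$. We prove this theorem by examining the maximum of one function of two points. The only result quoted in the proof is the theorem of sums for semicontinuous functions. No regularity theory is used, and free boundary points with small and with large gradient are treated together. The proof also shows that convexity of $F$ is unnecessary and that the constant depends only on the dimension and the ellipticity constants.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

\subsection{Motivation and aim of the paper}

The first question in the regularity theory of an obstacle problem is how fast the solution can separate from the obstacle. We consider it for the $(F,\gamma)$-obstacle problem of da Silva and Vivas \cite{DV},
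\begin{equation}\label{eq.obs}
\left\{\begin{array}{rcll}
u&\geq&\phi&\textrm{ in }\Omega,\\
|Du|^\gamma F(D^2u)&\leq&f&\textrm{ in }\Omega,\\
|Du|^\gamma F(D^2u)&=&f&\textrm{ in }\Omega\cap\{u>\phi\}.
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^n$ is open, $\gamma\geq0$, $f$ is bounded, and $\phi\in C^{1,\beta}(\Omega)$ with $\beta\in(0,1]$. All estimates are interior, so boundary data play no role. We assume throughout that
\begin{equation}\label{eq.ell}
F(0)=0,\qquad \mathcal M^-(X-Y)\leq F(X)-F(Y)\leq\mathcal M^+(X-Y)
\end{equation}
for all symmetric matrices $X,Y$. The Pucci operators with constants $0<\lambda\leq\Lambda$ are
\[
\mathcal M^-(X)=\lambda\,\tr X^+-\Lambda\,\tr X^-,\qquad
\mathcal M^+(X)=\Lambda\,\tr X^+-\lambda\,\tr X^-,
\]
where $X^\pm\geq0$ are the positive and negative parts of $X$.

The main theorem of da Silva and Vivas \cite[Theorem 1.3]{DV} says that, for convex or concave $F$, solutions are $C^{1,\alpha}$ at the points of the free boundary $\partial\{u>\phi\}\cap\Omega$, with the optimal exponent
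\begin{equation}\label{eq.alpha}
\alpha\defeq\min\left\{\beta,\frac1{1+\gamma}\right\}.
\end{equation}
Our aim is to give a short proof of that theorem from first principles.

\subsection{Degenerate operators and the known proofs}

For the Laplacian there is a classical argument (see \cite{C98} and \cite{CK}). One subtracts from $u$ the tangent plane of the obstacle at a contact point, adds a small constant to get a nonnegative function, and applies an inequality of Harnack type. For \eqref{eq.obs}, subtracting the plane and rescaling produces the operator
\begin{equation}\label{eq.shift}
|Dv+p|^\gamma F(D^2v),
\end{equation}
and $|p|$ is in general unbounded as the scale tends to zero. Harnack inequalities for equations that hold where the gradient is large \cite{Imb,IS2} give, when applied to \eqref{eq.shift}, a bound that grows with $|p|$.

For this reason the proof in \cite[Section 3]{DV} distinguishes two regimes, as Andersson, Lindgren and Shahgholian \cite{ALS} did for the $p$-Laplacian. At radii with $|Du(x_0)|\leq r^\alpha$, it uses the weak Harnack inequality and the local maximum principle of \cite{Imb}, together with the $L^\varepsilon$ estimate of \cite{IS2}. At smaller radii it uses a preliminary H\"older estimate for $Du$, obtained by penalization from \cite{BD}, to keep the gradient away from zero. It then applies the regularity theory for uniformly elliptic obstacle problems \cite{BLOP}. A later paper of the same authors \cite{DV2} treats a related problem by compactness and iteration. It keeps the two regimes, and relies on the gradient estimate and the cutting lemma of Imbert and Silvestre \cite{IS}.

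We return to the classical argument and prove directly the one bound that it needs, with a constant independent of $p$ (Lemma \ref{lem.main}). This replaces both regimes and all the estimates just listed. The proof involves no measure estimate, compactness argument, penalization or iteration.

Several of its ingredients are known. The closest argument that we know is that of Luiro, Parviainen and Saksman \cite[Section 4]{LPS}, who deduce Harnack's inequality for $p$-harmonic functions from an oscillation estimate and a comparison with a radial solution. Selecting a point by a weighted maximum is a standard step in proofs of the Krylov--Safonov inequality (see, for instance, \cite{IS2}). Doubling the variables with a concave function of $|x-y|$ is the method of Ishii and Lions \cite{IL}; it was applied to \eqref{eq.shift}, for large $|p|$, in \cite{IS}. Test functions are modified to avoid bad gradients in the cutting lemma of \cite{IS} and, in another way, by Phan \cite{Phan}.

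We add two observations. First, a single radial function can serve both as the barrier and as the Ishii--Lions modulus, so no separate oscillation estimate is needed. Second, its slope can be made to jump over the value $|p|$. The resulting corner has the favourable sign, and the degeneracy of \eqref{eq.shift} is then never met.

\subsection{Statement of main results}

Let $[\phi]_{1,\beta}$ be the least constant such that
\[
|\phi(x)-\phi(y)-D\phi(y)\cdot(x-y)|\leq[\phi]_{1,\beta}\,|x-y|^{1+\beta}
\]
whenever the segment from $x$ to $y$ lies in $\Omega$. Thus $[\phi]_{1,\beta}\leq\|\phi\|_{C^{1,\beta}(\Omega)}$.

\begin{thm}[{\bf Optimal regularity}]\label{thm.main}
Let $F$ satisfy \eqref{eq.ell}, let $\gamma\geq0$ and $\beta\in(0,1]$, and let $u$ be a viscosity solution of \eqref{eq.obs} with $\phi\in C^{1,\beta}(\Omega)$ and $f\in L^\infty(\Omega)$. Let $x_0\in\Omega$ be a free boundary point or, more generally, any point with $u(x_0)=\phi(x_0)$. Then $u$ is differentiable at $x_0$ with $Du(x_0)=D\phi(x_0)$, and the quantity
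\[
E(r)\defeq\sup_{x\in B_r(x_0)}|u(x)-u(x_0)-Du(x_0)\cdot(x-x_0)|+\sup_{B_r(x_0)}|u-\phi|
\]
satisfies, for every $0<r<\frac15\operatorname{dist}(x_0,\partial\Omega)$,
\begin{equation}\label{eq.two}
E(r)\leq C\left([\phi]_{1,\beta}\,r^{1+\beta}+\|f\|_{L^\infty(\Omega)}^{\frac1{1+\gamma}}\,r^{1+\frac1{1+\gamma}}\right),
\end{equation}
where $C=C(n,\lambda,\Lambda)$. In particular, if also $r\leq1$, then with $\alpha$ as in \eqref{eq.alpha},
\begin{equation}\label{eq.main}
E(r)\leq2C\left(\|\phi\|_{C^{1,\beta}(\Omega)}^{1+\gamma}+\|f\|_{L^\infty(\Omega)}\right)^{\frac1{1+\gamma}}r^{1+\alpha}.
\end{equation}
\end{thm}

Inequality \eqref{eq.main} contains both estimates of \cite[Theorem 1.3]{DV}. Neither the constant nor the range of radii depends on $u$ or on $\gamma$, and $F$ need not be convex or concave. From \eqref{eq.two} we also recover \cite[Corollary 1.5]{DV}.

\begin{cor}[{\bf The homogeneous problem}]\label{cor.hom}
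If $f\equiv0$ and $\phi\in C^{1,1}(\Omega)$, then $u$ is $C^{1,1}$ at free boundary points: $E(r)\leq C[\phi]_{1,1}\,r^2$ for $0<r<\frac15\operatorname{dist}(x_0,\partial\Omega)$.
\end{cor}

Section \ref{sec.lem} contains the bound for \eqref{eq.shift}. In Section \ref{sec.reg} we rescale it to obtain Theorem \ref{thm.main}, and we check on two examples that the exponents are sharp. The theorem of sums is stated in the Appendix.

\section{Viscosity solutions and a Harnack type bound}\label{sec.lem}

\begin{defi}[{\bf Viscosity solutions}]
A continuous function $v$ satisfies $|Dv+p|^\gamma F(D^2v)\leq f$ (resp.\ $\geq f$) in an open set if
\[
|D\varphi(x)+p|^\gamma F(D^2\varphi(x))\leq f(x)\qquad(\textrm{resp. }\geq f(x))
\]
whenever $x$ lies in that set, $\varphi$ is $C^2$ near $x$, and $v-\varphi$ has a local minimum (resp.\ maximum) at $x$. Equality means that both inequalities hold. For $\gamma=0$ the first factor is $1$.
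\end{defi}

Problem \eqref{eq.obs} is understood in this sense, with $p=0$. The source term will be used only through the bound $|f|\leq\|f\|_{L^\infty(\Omega)}$. We write $B_r=B_r(0)$.

\begin{lem}[{\bf A bound independent of $p$}]\label{lem.main}
Let $F$ satisfy \eqref{eq.ell}, and let $\gamma\geq0$ and $p\in\R^n$. Suppose that $v\in C(\overline B_5)$ satisfies $v\geq0$, $v(0)=1$ and
\begin{equation}\label{eq.v}
\left\{\begin{array}{rcrl}
|Dv+p|^\gamma F(D^2v)&\leq&1&\textrm{ in }B_5,\\
|Dv+p|^\gamma F(D^2v)&\geq&-1&\textrm{ in }B_5\cap\{v>2\}.
\end{array}\right.
\end{equation}
Then $v\leq C_0$ in $B_1$, where $C_0$ depends only on $n$, $\lambda$ and $\Lambda$.
\end{lem}

\begin{proof}
Fix $q\defeq6+(2n\Lambda+14)/\lambda$ and $\varepsilon\defeq4^{-q-2}$.

\medskip
\noindent\emph{Step 1: the radial function.}
Let $z$ maximize $(2-|x|)^qv(x)$ over $\overline B_2$. The maximum is positive, and so are the numbers
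\[
d\defeq2-|z|,\qquad H\defeq v(z),\qquad \rho\defeq\varepsilon d,\qquad L\defeq2^{q+2}H/d^2.
\]
The choice of $z$ gives
\begin{equation}\label{eq.z}
v\leq d^qH\ \textrm{ in }B_1,\qquad v\leq2^qH=L(d/2)^2\ \textrm{ in }\overline B_{d/2}(z).
\end{equation}
Consider the decreasing function
\[
g(s)\defeq\frac{H\rho^q}{(\rho+s)^{q+1}},\qquad s\geq0.
\]
Since $\rho\leq1$, we have $g(7)\geq8^{-q-1}\varepsilon^qd^qH$. If $g(7)\leq1$, the lemma therefore follows from \eqref{eq.z}, with $C_0=8^{q+1}\varepsilon^{-q}$. Suppose, for a contradiction, that
\begin{equation}\label{eq.contra}
g>1\quad\textrm{ on }[0,7].
\end{equation}
Then $H=q\int_0^\infty g>42$. As $d\leq2$, this also gives $L\geq1$ and $Ld\geq1$. Define
\[
\kappa(s)\defeq\begin{cases}3&\textrm{if }g(s)>|p|/2,\\ 1&\textrm{if }g(s)\leq|p|/2,\end{cases}
\qquad\quad b(s)\defeq\int_s^\infty\kappa(\sigma)g(\sigma)\,d\sigma.
\]
The function $\kappa$ is nonincreasing, and $0\leq b\leq3H/q\leq H/2$. In both cases of the definition of $\kappa$,
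\begin{equation}\label{eq.gap}
\big|\kappa(s)g(s)-|p|\big|\geq g(s).
\end{equation}

\medskip
\noindent\emph{Step 2: the maximum.}
Let $(\bar x,\bar y)$ maximize
\[
\Phi(x,y)\defeq v(x)-L|x-z|^2-v(y)+b(|x-y|)
\]
over $\overline B_{d/2}(z)\times\overline B_5$. From $\Phi(\bar x,\bar y)\geq\Phi(z,0)\geq H-1$ we get
\[
v(\bar x)-L|\bar x-z|^2-v(\bar y)\geq H/2-1>2.
\]
Hence $\bar x\neq\bar y$, $v(\bar x)>2$ and, by \eqref{eq.z}, $|\bar x-z|<d/2$. Also $|\bar y|<5$. Otherwise $|\bar x-\bar y|\geq3$, because $|\bar x|\leq2$, and then
\[
\Phi(\bar x,0)-\Phi(\bar x,\bar y)\geq-1+b(2)-b(3)\geq-1+g(3)>0.
\]
So the maximum is interior. Put
\[
t\defeq|\bar x-\bar y|\in(0,7),\qquad e\defeq\frac{\bar x-\bar y}{t},\qquad \psi(w)\defeq\kappa(t)\int_{|w|}^\infty g(\sigma)\,d\sigma.
\]
Since $\kappa$ is nonincreasing, the difference $b(|w|)-\psi(w)=\int_{|w|}^\infty(\kappa-\kappa(t))g$ is smallest when $|w|=t$. Consequently $(\bar x,\bar y)$ also maximizes
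\begin{equation}\label{eq.smooth}
v(x)-L|x-z|^2-v(y)+\psi(x-y),
\end{equation}
and $\psi$ is smooth away from the origin. The vector $\xi\defeq-D\psi(te)=\kappa(t)g(t)e$ satisfies, by \eqref{eq.gap} and \eqref{eq.contra},
\begin{equation}\label{eq.xi}
|\xi+p|\geq g(t)>1.
\end{equation}
The matrix $Z\defeq D^2\psi(te)$ has the eigenvalues
\[
\mu\defeq\frac{(q+1)\kappa(t)g(t)}{\rho+t}\ \textrm{ on }\R e,\qquad -\frac{\kappa(t)g(t)}{t}\ \textrm{ on }e^\perp.
\]

\medskip
\noindent\emph{Step 3: the case $t\geq\rho$.}
By \eqref{eq.smooth}, $v-\psi(\bar x-\cdot)$ has a local minimum at $\bar y$. There the test function has gradient $\xi$ and Hessian $Z$, so \eqref{eq.v} and \eqref{eq.xi} give $F(Z)\leq1$. But $\rho+t\leq2t$, and hence
\[
F(Z)\geq\mathcal M^-(Z)\geq\frac{\kappa(t)g(t)}{t}\left(\frac{\lambda q}{2}-n\Lambda\right)\geq\frac{7g(t)}{t}>1,
\]
a contradiction.

\medskip
\noindent\emph{Step 4: the case $t<\rho$.}
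Now the choice of $\varepsilon$ gives
\[
g(t)\geq g(\rho)=2Ld,\qquad\mu\geq\frac{q\,g(t)}{2\rho}\geq qL.
\]
By \eqref{eq.xi}, the vector $\xi'\defeq\xi+2L(\bar x-z)$ satisfies
\begin{equation}\label{eq.xiprime}
|\xi'+p|\geq g(t)-Ld\geq Ld\geq1.
\end{equation}
Apply the theorem of sums (Theorem \ref{thm.sums}) to \eqref{eq.smooth}, with $w_1=v-L|\cdot-z|^2$, $w_2=v$, $\varphi(x,y)=-\psi(x-y)$ and $\eta=1/(4\mu)$. It yields symmetric matrices $X,Y$ such that
\begin{gather*}
(\xi',X+2LI)\in\overline J^{2,+}v(\bar x),\qquad(\xi,Y)\in\overline J^{2,-}v(\bar y),\\
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\leq A+\frac{A^2}{4\mu},\qquad\textrm{where }A=\begin{pmatrix}-Z&Z\\Z&-Z\end{pmatrix}.
\end{gather*}
The matrix $A$ annihilates every vector $(a,a)$, so $Y-X\geq0$. It multiplies $(e,-e)$ by $-2\mu$, so $(Y-X)e\cdot e\geq2\mu$. By \eqref{eq.ell},
\[
F(Y)-F(X)\geq\lambda\,\tr(Y-X)\geq2\lambda\mu\geq2\lambda qL.
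\]
On the other hand, since $v(\bar x)>2$, it follows from \eqref{eq.v}, \eqref{eq.xi} and \eqref{eq.xiprime} that $F(Y)\leq1$ and $F(X+2LI)\geq-1$. Therefore
\[
F(Y)-F(X)\leq2+\mathcal M^+(2LI)\leq2(1+n\Lambda)L.
\]
As $\lambda q>1+n\Lambda$, this is again a contradiction. So \eqref{eq.contra} is false and the lemma is proved.
\end{proof}

\section{Theorem \ref{thm.main} and its consequences}\label{sec.reg}

\begin{proof}[{\bf Proof of Theorem \ref{thm.main}}]
Let $\ell(x)\defeq\phi(x_0)+D\phi(x_0)\cdot(x-x_0)$. Fix $r>0$ with $\overline B_{5r}(x_0)\subset\Omega$, and take any number
\[
K>K_r\defeq[\phi]_{1,\beta}\,(5r)^{1+\beta}+\left(r^{2+\gamma}\|f\|_{L^\infty(\Omega)}\right)^{\frac1{1+\gamma}}.
\]
Then $|\phi-\ell|\leq K$ in $\overline B_{5r}(x_0)$. Set
\[
v(x)\defeq1+\frac{(u-\ell)(x_0+rx)}{K},\qquad p\defeq\frac rKD\phi(x_0),\qquad\widetilde F(X)\defeq\frac{r^2}{K}F\left(\frac K{r^2}X\right).
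\]
The operator $\widetilde F$ satisfies \eqref{eq.ell} with the same constants. We have $v(0)=1$, and $v\geq0$ in $\overline B_5$ because $u\geq\phi\geq\ell-K$. If $x\in B_5$ and $v(x)>2$, then $u>\ell+K\geq\phi$ at $x_0+rx$. Finally,
\[
|Dv+p|^\gamma\widetilde F(D^2v)(x)=\frac{r^{2+\gamma}}{K^{1+\gamma}}\big(|Du|^\gamma F(D^2u)\big)(x_0+rx),
\]
as an identity between corresponding test functions, and $r^{2+\gamma}\|f\|_{L^\infty(\Omega)}\leq K^{1+\gamma}$. Thus $v$ satisfies \eqref{eq.v} with $\widetilde F$ in place of $F$, and Lemma \ref{lem.main} gives $0\leq v\leq C_0$ in $B_1$. Letting $K\downarrow K_r$, we obtain
\[
|u-\ell|\leq C_0K_r\quad\textrm{ and }\quad0\leq u-\phi\leq C_0K_r\quad\textrm{ in }B_r(x_0).
\]
Since $K_r=o(r)$ as $r\to0$, the function $u$ is differentiable at $x_0$ and $\ell$ is its tangent plane. This proves \eqref{eq.two}, with $C=50\,C_0$.

For $r\leq1$, both powers of $r$ in \eqref{eq.two} are at most $r^{1+\alpha}$, and each of their coefficients is at most $\big(\|\phi\|_{C^{1,\beta}(\Omega)}^{1+\gamma}+\|f\|_{L^\infty(\Omega)}\big)^{1/(1+\gamma)}$. This gives \eqref{eq.main}.
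\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor.hom}}]
Take $\beta=1$ and $f\equiv0$ in \eqref{eq.two}.
\end{proof}

\subsection{Examples}

Neither power of $r$ in \eqref{eq.two} can be improved. In both examples $F=\tr$, $\Omega=B_1$, and $x_0=0$ is a free boundary point.

\begin{example}
This is the radial solution of \cite[Example 1]{IS}. Let $\theta=\frac1{1+\gamma}$, $\phi\equiv0$ and $f\equiv(1+\theta)^{1+\gamma}(n-1+\theta)$. Then $u(x)=|x|^{1+\theta}$ satisfies $|Du|^\gamma\Delta u=f$ classically away from the origin, and everywhere if $\gamma=0$. If $\gamma>0$, the supersolution inequality holds at the origin because every test function there has zero gradient. So $u$ solves \eqref{eq.obs}, and $E(r)=2r^{1+\theta}$.
\end{example}

\begin{example}
Let $f\equiv0$, $\phi(x)=-|x_1|^{1+\beta}$ and $u(x)=-\max\{x_1,0\}^{1+\beta}$. The function $u$ is concave, hence a supersolution. It lies above $\phi$ and vanishes in $\{u>\phi\}=\{x_1<0\}$. So $u$ solves \eqref{eq.obs}, and each of the two suprema in $E(r)$ equals $r^{1+\beta}$.
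\end{example}

\section{Appendix}\label{sec.app}

We recall the notation and the one result from \cite{CIL} that were used in Step 4 of Lemma \ref{lem.main}. Let $w$ be continuous near $x$. The closed superjet $\overline J^{2,+}w(x)$ is the set of limits of pairs $(D\varphi_j(x_j),D^2\varphi_j(x_j))$, where $x_j\to x$, $\varphi_j\in C^2$, and $w-\varphi_j$ has a local maximum at $x_j$. The closed subjet $\overline J^{2,-}w(x)$ is defined in the same way with local minima. The map $(\xi,X)\mapsto|\xi+p|^\gamma F(X)$ is continuous, and both sets in \eqref{eq.v} are open. Hence the first inequality in \eqref{eq.v} holds for closed subjets and the second for closed superjets.

\begin{thm}[{\bf Theorem of sums, \cite[Theorem 3.2]{CIL}}]\label{thm.sums}
Let $w_1$ and $w_2$ be continuous near $\bar x\in\R^n$ and $\bar y\in\R^n$ respectively, and let $\varphi$ be $C^2$ near $(\bar x,\bar y)$. Suppose that $w_1(x)-w_2(y)-\varphi(x,y)$ has a local maximum at $(\bar x,\bar y)$, and put $A=D^2\varphi(\bar x,\bar y)$. Then for every $\eta>0$ there are symmetric matrices $X,Y$ such that
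\[
(D_x\varphi(\bar x,\bar y),X)\in\overline J^{2,+}w_1(\bar x),\qquad(-D_y\varphi(\bar x,\bar y),Y)\in\overline J^{2,-}w_2(\bar y),
\]
and
\[
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\leq A+\eta A^2.
\]
\end{thm}

\end{document}
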